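\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ic}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sumsqf}{\sideset{}{^\flat}\sum}

\begin{document}

\title[Signs of Fourier coefficients: a short proof]
{A short proof of the Lau--Royer--Wu bounds for signs of
half-integral weight Fourier coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lau, Royer \& Wu bounded from below how often the Fourier coefficients of a
half-integral weight Hecke eigenform, taken at squarefree integers, are
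positive, are negative, and change sign. We deduce their two theorems, the
second with a larger exponent, from a single inequality. The proof needs only
the Shimura correspondence and elementary Fourier analysis.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Results}
Fix an integer $\ell\ge4$ and put $k=\ell+1/2$. Let
\[
\f(z)=\sum_{n\ge1}a(n)\ee(nz),\qquad a(n)=\lambda_\f(n)n^{(k-1)/2},
\]
be a nonzero cusp form of weight $k$ for $\Gamma_0(4)$, where
$\ee(z)=\ee^{2\pi\ic z}$. Throughout, $t$ and $t'$ denote positive squarefree
integers, and a flat on a sum recalls this restriction.

For a Hecke eigenform, Waldspurger \cite{Wa} related $\lambda_\f(t)^2$ to a
central $L$-value. This leaves the sign undetermined, and Kohnen \cite{Ko}
asked how it behaves. Hulse, Kiral, Kuan \& Lim \cite{HKKL} showed that both
signs occur infinitely often, and Lau, Royer \& Wu \cite{LRW} made this
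quantitative. Their bounds involve an exponent $\alpha\ge0$ for which
\begin{equation}\label{eq:alpha}
\lambda_\f(t)\ll_{\f,\alpha}t^\alpha .
\end{equation}
By Conrey \& Iwaniec \cite[Corollary 1.3]{CI}, every $\alpha>1/6$ is
admissible.

Our purpose is to give a short proof of the results of \cite{LRW}. When the
coefficients are real, set
\[
\cT^\pm_\f(x)=\#\{t\le x\colon \pm\lambda_\f(t)>0\}.
\]
The first statement is \cite[Theorem 1]{LRW}.

\begin{thm}\label{thm1}
Suppose that $\f$ has real coefficients, is an eigenform of the Hecke operator
$T(p^2)$ for every prime $p$, and satisfies \eqref{eq:alpha}. If $\epsilon>0$
and $x\ge x_0(\f,\alpha,\epsilon)$, then
\[
\cT^+_\f(x)\ge x^{1-2\alpha-\epsilon}
\qquad\text{and}\qquad
\cT^-_\f(x)\ge x^{1-2\alpha-\epsilon}.
\]
\end{thm}

Call an interval $[t,t']$ a \emph{sign change} if
$\lambda_\f(t)\lambda_\f(t')<0$ and $\lambda_\f$ vanishes at all squarefree
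integers strictly between $t$ and $t'$. As in \cite{LRW}, we count disjoint
sign changes: $\cC_\f(x)$ is the largest number of pairwise disjoint ones
contained in $[1,x]$.

\begin{thm}\label{thm2}
Under the hypotheses of Theorem~\ref{thm1}, if $\epsilon>0$ and
$x\ge x_0(\f,\alpha,\epsilon)$, then
\[
\cC_\f(x)\ge x^{1-2\alpha-\epsilon}.
\]
\end{thm}

Both statements become stronger as $\alpha$ decreases. Since admissible
exponents below $1/2$ exist, we assume from now on that $\alpha<1/2$.

\begin{rem}
Theorem~\ref{thm2} contains \cite[Theorem 4]{LRW}, which has $(1-4\alpha)/5$
in place of $1-2\alpha$. With the bound of Conrey \& Iwaniec, these exponents
are $1/15$ and $2/3$ respectively.
\end{rem}

\begin{rem}\label{rem:history}
Jiang, Lau, L\"u, Royer \& Wu \cite{J1,J2} refined the method of \cite{LRW}
and found $x^{2/9-\epsilon}$ sign changes. Wei \& Guo \cite{WG} carried the
original proof of Theorem~\ref{thm1} over to general level. Lester \&
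Radziwi\l\l{} \cite{LR} obtained $x^{1-\epsilon}$ sign changes along
fundamental discriminants, and bounds of the same strength along squarefree
integers were proved for wide classes of forms by J\"a\"asaari, Lester \& Saha
\cite{JLS} and by Das \& Sarkar \cite{DS}. These three papers combine
Waldspurger's formula, Heath-Brown's quadratic large sieve and estimates for
shifted convolution sums. Their exponent is better than ours, and the
contribution of this note lies in its proof.
\end{rem}

\subsection{Methods}
The argument of \cite{LRW} rests on the analytic continuation and growth of
two Dirichlet series. One requires the functional equations of the additive
twists of $\f$, and the other the Rankin--Selberg method. We work instead with
the Fourier series
\[
\f^\flat(z)=\sumsqf_{t\ge1}a(t)\ee(tz).
\]
The main observation is that, although $\f^\flat$ need not be modular, it
inherits the trivial bound $\f(z)\ll(\Im z)^{-k/2}$ up to an $\epsilon$ in the
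exponent. The reason is that the Hecke relation expresses the part of $\f$
supported on multiples of $p^2$ through translates and dilates of $\f$.

We then integrate $\f^\flat$ against the trigonometric polynomial whose
coefficients are the signs of the $a(t)$. If there are few sign changes, this
polynomial has small $L^1$ norm. With $K$ sign changes in $[1,x]$ we find
\begin{equation}\label{eq:key}
\sumsqf_{t\le x}|a(t)|\ll x^{k/2+\epsilon}\sqrt{K+1}\,\log x .
\end{equation}
Parseval's identity and \eqref{eq:alpha} show that the left side is
$\gg x^{(k+1)/2-\alpha}$, and both theorems follow. No analytic continuation,
contour integral or short interval estimate enters the argument, nor does
Deligne's bound.

Several ingredients are borrowed. Lemma~\ref{lem:hardy} goes back to Hardy
\cite{Ha} in the case of Ramanujan's function. Integrating a cusp form against
a kernel of small $L^1$ norm is the classical proof of Wilton's bound
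\cite{Wi}. The dyadic estimate in Lemma~\ref{lem:L1} is the device of
Bernstein and Zygmund for absolutely convergent Fourier series
\cite[Chapter VI, \S3]{Zy}. We detect squarefree integers with the M\"obius
function as in \cite{HKKL}, and the truncation in Lemma~\ref{lem:second} is a
simple case of one in \cite[\S4.1]{LRW}. All the lemmas are proved below.

Section~\ref{sec:background} recalls what we need about modular forms
(\S\ref{ssec:forms}) and bounds $\f^\flat$ (\S\ref{ssec:flat}).
Section~\ref{sec:proof} contains the proof of both theorems. Implied constants
may depend on the cusp form considered, on $\alpha$ and on $\epsilon$.

\section{Background}\label{sec:background}

\subsection{Cusp forms and the Shimura correspondence}\label{ssec:forms}
Let $g(z)=\sum_{n\ge1}\widehat g(n)\ee(nz)$ be a cusp form for $\Gamma_0(4)$
of integral or half-integral weight $\kappa$. Recall that
$\Phi(z)=(\Im z)^\kappa|g(z)|^2$ is invariant under $\Gamma_0(4)$ and tends to
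$0$ at the cusps, and so is bounded.

\begin{lem}\label{lem:hardy}
The sum $\sum_{n\le x}|\widehat g(n)|^2$ is $\ll x^\kappa$ for all $x>0$. If
$g\ne0$, it is $\gg x^\kappa$ for all large $x$.
\end{lem}

\begin{proof}
For $y>0$, Parseval's identity gives
\[
J(y):=\sum_{n\ge1}|\widehat g(n)|^2\ee^{-4\pi ny}
=y^{-\kappa}\int_0^1\Phi(u+\ic y)\dd u\ll y^{-\kappa}.
\]
The choice $y=1/x$ proves the upper bound.

If $g\ne0$, its first nonzero Fourier term dominates as $\Im z\to\infty$. We
can therefore fix $Y>1$ such that $\Phi\gg1$ on the strip $Y\le\Im z\le8Y$.
For small $y$, put $Q=(8Yy)^{-1/2}$ and consider the reduced fractions
$d/q\in(0,1)$ with $4\mid q$ and $Q<q\le2Q$. Their number is
$\sum_{Q/4<v\le Q/2}\varphi(4v)\gg Q^2$. Modulo $1$ they are at least
$1/(4Q^2)>2y$ apart, so the arcs $|u-d/q|\le y$ are disjoint. If $u$ lies on
such an arc and $\gamma\in\Gamma_0(4)$ has lower row $(q,-d)$, then
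\[
\Im\gamma(u+\ic y)=\frac{y}{q^2\bigl((u-d/q)^2+y^2\bigr)}
\in\Bigl[\frac1{8Q^2y},\frac1{Q^2y}\Bigr]=[Y,8Y].
\]
Thus $\Phi(u+\ic y)\gg1$ on a set of measure $\gg Q^2y\gg1$, and
$J(y)\gg y^{-\kappa}$ for small $y$.

Now take $y=A/x$. The terms $n>x$ contribute to $J(y)$ at most
\[
\ee^{-2\pi A}J(y/2)\ll\ee^{-2\pi A}y^{-\kappa}.
\]
If $A$ is a large enough constant, this is at most $J(y)/2$ for all large $x$.
Hence $\sum_{n\le x}|\widehat g(n)|^2\ge J(y)/2\gg x^\kappa$.
\end{proof}

From now on $\f$ is as in Theorem~\ref{thm1}. Write $b(p)p^{k-1}$ for its
eigenvalue under $T(p^2)$. By \cite[Theorem 1.7]{Sh}, this means that
$a(4n)=b(2)2^{k-1}a(n)$ and that, for odd $p$,
\begin{equation}\label{eq:hecke}
a(p^2n)=b(p)p^{k-1}a(n)-\Bigl(\frac{(-1)^\ell n}{p}\Bigr)p^{k-3/2}a(n)
-p^{2k-2}a(n/p^2),
\end{equation}
where $a$ vanishes off the integers. Let $\chi_0$ be the principal character
modulo $2$, and extend $b$ to a multiplicative function by the formal identity
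\[
\sum_{m\ge1}b(m)m^{-s}=\prod_p\bigl(1-b(p)p^{-s}+\chi_0(p)p^{-2s}\bigr)^{-1}.
\]
We quote the Shimura correspondence in the following form (Shimura
\cite[Theorem 1.9 and Main Theorem]{Sh}, with the level given by Niwa
\cite{Ni}). The series $F(z)=\sum_{m\ge1}b(m)m^{\ell-1/2}\ee(mz)$ is a cusp
form of weight $2\ell$ for $\Gamma_0(2)$, and for all $t$ and $m$,
\begin{equation}\label{eq:shimura}
a(tm^2)=a(t)m^{k-1}\sum_{d\mid m}\mu(d)\chi_0(d)
\Bigl(\frac{(-1)^\ell t}{d}\Bigr)\frac{b(m/d)}{\sqrt d}.
\end{equation}

Square factors will be controlled by the multiplicative function
\[
c(m)=\sum_{d\mid m}|b(d)|\ge1 .
\]
Lemma~\ref{lem:hardy}, applied to $F$, gives
$\sum_{x/2<d\le x}|b(d)|^2\ll x$, so $\sum_d|b(d)|^2d^{-\sigma}$ converges for
$\sigma>1$. The Cauchy--Schwarz inequality and the divisor bound give
$c(m)^2\ll m^\epsilon\sum_{d\mid m}|b(d)|^2$ for every $\epsilon>0$. Therefore
\begin{equation}\label{eq:c}
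\sum_{m\ge1}\frac{c(m)}{m^\sigma}\le\sum_{m\ge1}\frac{c(m)^2}{m^\sigma}<\infty
\qquad(\sigma>1).
\end{equation}

\subsection{An associated Fourier series}\label{ssec:flat}

\begin{prop}\label{prop:flat}
For every $\epsilon>0$ we have $\f^\flat(z)\ll(\Im z)^{-k/2-\epsilon}$,
uniformly in the upper half plane.
\end{prop}

\begin{proof}
For a function $g$ on the upper half plane, put
\[
\|g\|=\sup_z\,(\Im z)^{k/2+\epsilon}|g(z)| .
\]
Then $\|\f\|<\infty$, because $(\Im z)^{k/2}|\f(z)|$ is bounded and decays
exponentially as $\Im z\to\infty$. The norm is invariant under real
translations, and
\begin{equation}\label{eq:dilate}
\bigl\|z\mapsto m^{k-1}g(m^2z)\bigr\|=m^{-1-2\epsilon}\|g\|\qquad(m\ge1).
\end{equation}

For squarefree $r$, let $g_r(z)=r^{1-k}\sum_{n\ge1}a(r^2n)\ee(nz)$, so that
$g_1=\f$. Let $p\nmid r$ be an odd prime. The quadratic Gauss sum has modulus
$\sqrt p$, so there is $\xi_p$ with $|\xi_p|=1$ such that, for all $n$,
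\[
\Bigl(\frac{(-1)^\ell n}{p}\Bigr)
=\frac{\xi_p}{\sqrt p}\sum_{j=1}^{p-1}\Bigl(\frac jp\Bigr)
\ee\Bigl(\frac{jn}{p}\Bigr).
\]
Replace $n$ by $r^2n$ in \eqref{eq:hecke}. This affects neither the Legendre
symbol nor divisibility by $p^2$. Multiplying by $(pr)^{1-k}\ee(nz)$ and
summing over $n$, we get
\[
g_{pr}(z)=b(p)g_r(z)
-\frac{\xi_p}{p}\sum_{j=1}^{p-1}\Bigl(\frac jp\Bigr)g_r\Bigl(z+\frac jp\Bigr)
-p^{k-1}g_r(p^2z).
\]
By \eqref{eq:dilate},
\[
\|g_{pr}\|\le\Bigl(|b(p)|+\frac{p-1}{p}+\frac1p\Bigr)\|g_r\|=c(p)\|g_r\| .
\]
The same bound holds for $p=2$ and odd $r$, since $g_{2r}=b(2)g_r$. By
induction, $\|g_r\|\le c(r)\|\f\|$ for all squarefree $r$.

Finally, the identity $\mu(n)^2=\sum_{r^2\mid n}\mu(r)$ and absolute
convergence give
\[
\f^\flat(z)=\sumsqf_{r\ge1}\mu(r)r^{k-1}g_r(r^2z).
\]
Hence $\|\f^\flat\|\le\|\f\|\sum_r c(r)r^{-1-2\epsilon}<\infty$, by
\eqref{eq:dilate} and \eqref{eq:c}.
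\end{proof}

\begin{rem}
Taking the Mellin transform of $\f^\flat(\ic y)$, one recovers the holomorphic
continuation of $\sum^\flat\lambda_\f(t)t^{-s}$ to $\Re s>1/2$. This was
proved in \cite{J1}, together with a growth estimate, by means of approximate
functional equations for the additive twists of $\f$.
\end{rem}

\section{Proof of Theorems~\ref{thm1} and~\ref{thm2}}\label{sec:proof}

\subsection{Two moment estimates}
The first estimate says that the squarefree integers carry a positive
proportion of the mean square.

\begin{lem}\label{lem:second}
For all large $x$ we have
\[
S(x):=\sumsqf_{t\le x}a(t)^2\gg x^k .
\]
\end{lem}

\begin{proof}
Write $n=tm^2$. By \eqref{eq:shimura}, $|a(n)|\le c(m)m^{k-1}|a(t)|$, so the
lower bound in Lemma~\ref{lem:hardy} yields
\[
x^k\ll\sum_{n\le x}a(n)^2\le\sum_{m\ge1}c(m)^2m^{2k-2}S(x/m^2).
\]
By the upper bound in that lemma, the terms $m>M$ contribute
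$\ll x^k\sum_{m>M}c(m)^2m^{-2}$. By \eqref{eq:c}, they are absorbed by the
left side once $M$ is a large enough constant. The terms $m\le M$ contribute
$\ll_M S(x)$, since $S$ is nondecreasing.
\end{proof}

The second estimate concerns an arbitrary sequence of signs.

\begin{lem}\label{lem:L1}
Let $x\ge2$, and let $(s(n))_{1\le n\le x}$ be a sequence with values $\pm1$
in which $s(n+1)\ne s(n)$ for exactly $K$ indices $n$. Then
$G(\theta)=\sum_{n\le x}s(n)\ee(-n\theta)$ satisfies
\[
\int_{-1/2}^{1/2}|G(\theta)|\dd\theta\ll\sqrt{K+1}\,\log x,
\]
with an absolute implied constant.
\end{lem}

\begin{proof}
Extend $s$ by zero to $\mathbb Z$, so that $\sum_n|s(n+1)-s(n)|=2(K+1)$. For
an integer $h\ge1$, the triangle inequality gives
$\sum_n|s(n+h)-s(n)|\le2h(K+1)$, and each term of this sum is at most $2$. By
Parseval's identity,
\[
\int_{-1/2}^{1/2}|\ee(h\theta)-1|^2|G(\theta)|^2\dd\theta
=\sum_n|s(n+h)-s(n)|^2\le4h(K+1).
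\]
The set $E_h=\{\theta\colon 1/(4h)<|\theta|\le1/(2h)\}$ has measure $1/(2h)$,
and $|\ee(h\theta)-1|^2\ge2$ on it. The Cauchy--Schwarz inequality therefore
gives
\[
\int_{E_h}|G(\theta)|\dd\theta\le\sqrt{K+1}.
\]
Sum this over the powers of two $h=1,2,4,\dots$ not exceeding $x$. The
remaining $\theta$ satisfy $|\theta|\le1/(2x)$, and they contribute at most
$1$ because $|G|\le x$.
\end{proof}

\subsection{Counting the signs}
Let $x$ be large, and let $K$ be the number of all sign changes contained in
$[1,x]$. Every other one of them, starting from the left, forms a disjoint
family, and each has a positive and a negative coefficient at its endpoints.
Thus
\begin{equation}\label{eq:count}
\cT^\pm_\f(x)\ge\cC_\f(x)\ge K/2 .
\end{equation}

Split the integers of $[1,x]$ into $K+1$ consecutive blocks by cutting once
inside each sign change. On each block the nonzero $a(t)$ have a common sign,
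and we let $s(n)$ be that sign throughout the block. Then $s$ changes value
$K$ times, and $s(t)a(t)=|a(t)|$ for all $t\le x$. With $G$ as in
Lemma~\ref{lem:L1}, termwise integration gives
\[
\sumsqf_{t\le x}|a(t)|\ee^{-2\pi t/x}
=\int_{-1/2}^{1/2}\f^\flat\Bigl(\theta+\frac{\ic}{x}\Bigr)G(\theta)\dd\theta .
\]
Since $\ee^{-2\pi t/x}\ge\ee^{-2\pi}$, Proposition~\ref{prop:flat} and
Lemma~\ref{lem:L1} prove \eqref{eq:key}. Combining Lemma~\ref{lem:second},
\eqref{eq:alpha} and \eqref{eq:key}, we obtain
\[
x^k\ll\sumsqf_{t\le x}a(t)^2
\ll x^{(k-1)/2+\alpha}\sumsqf_{t\le x}|a(t)|
\ll x^{k-1/2+\alpha+\epsilon}\sqrt{K+1}\,\log x .
\]
Hence $K+1\gg x^{1-2\alpha-2\epsilon}(\log x)^{-2}$. As $\alpha<1/2$, we may
suppose that $3\epsilon<1-2\alpha$, and then $K/2\ge x^{1-2\alpha-3\epsilon}$
for all large $x$. Since $\epsilon$ is arbitrarily small, \eqref{eq:count}
gives Theorems~\ref{thm1} and~\ref{thm2}. \qed

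\begin{rem}
The exponent $\alpha$ served only to pass from the second moment to the first.
Suppose instead that $\sum^\flat_{t\le x}\lambda_\f(t)^4\ll x^{1+\epsilon}$
for every $\epsilon>0$. This is the kind of bound that \cite{LR,JLS,DS} derive
from Waldspurger's formula and the quadratic large sieve. H\"older's
inequality and Lemma~\ref{lem:second} then give
$\sum^\flat_{t\le x}|a(t)|\gg x^{(k+1)/2-\epsilon}$, and \eqref{eq:key} yields
$\cC_\f(x)\gg x^{1-\epsilon}$ for every $\epsilon>0$, with no use of shifted
convolution sums.
\end{rem}

\end{document}
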